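\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf Remark}
\newtheorem{Eg}[Thm]{\bf Example}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}

\title{A short proof of the multivariate limit theorems\\ under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Taqqu described the joint limit of normalized sums of several functions of one long-range dependent Gaussian series. The limit consists of Brownian motions, of Hermite processes, or of both, and in the last case the two groups are independent. We give a short proof, valid for all Hermite ranks. One cumulant estimate shows that the short-range dependent sums and the partial sums of the series itself are jointly Gaussian in the limit. A covariance computation then shows that every long-range dependent sum is close in $L^2$ to a polynomial in those partial sums. We use no Malliavin calculus, no fourth moment theorem and no criterion for asymptotic independence. The univariate central and non-central limit theorems are not assumed: they come out as special cases.
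\end{abstract}
\blfootnote{\textbf{2020 AMS Classification:} 60G18, 60F05}

\section{Introduction}

When the correlations of a stationary Gaussian series decay slowly, the normalized sums of a function of the series may converge either to Brownian motion (\cite{BM}) or to a Hermite process (\cite{DM,Taq75,Taq79}). Several statistics computed from the same data can therefore have limits of different types, and one wants to know their joint law.

The setting is that of Bai and Taqqu \cite{BT}. Let $\{X_n\}$ be a centered stationary Gaussian series of unit variance whose auto-covariance satisfies
\begin{equation}\label{e:cov}
\gamma(n)=L(n)n^{-\alpha},\qquad n\ge1,\qquad \alpha=1-2d\in(0,1),
\end{equation}
with $L$ slowly varying at infinity. Given functions $G_1,\ldots,G_J$ with $\E G_j(X_1)^2<\infty$, the problem is to find the limit, in finite-dimensional distributions (f.d.d.), of the vector $\mathbf V_N(t)$ with components
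\begin{equation}\label{e:V}
V_{N,j}(t)=\frac1{A_j(N)}\sum_{n=1}^{[Nt]}\big(G_j(X_n)-\E G_j(X_n)\big),\qquad j=1,\ldots,J.
\end{equation}
Let $k_j$ be the Hermite rank of $G_j$. The $j$-th component is \emph{short-range dependent} (SRD) if $k_j\alpha>1$, that is, $d<\frac12(1-\frac1{k_j})$. It is \emph{long-range dependent} (LRD) if $k_j\alpha<1$. Three cases arise:
\begin{enumerate}[(a)]
\item all components are SRD, and the limit is a multivariate Brownian motion;
\item all components are LRD, and the limit is a vector of Hermite processes driven by one random measure;
\item both types occur, and the limits in (a) and (b) appear together and are independent.
\end{enumerate}

In \cite{BT} each case has its own proof. Case (a) combines the Breuer--Major theorem \cite{BM} with the Peccati--Tudor theorem \cite{PT}. Case (b) extends the spectral argument of Dobrushin and Major \cite{DM}. Case (c) uses (a), (b), the fourth moment theorem \cite{NP} and the moment-independence theorem of Nourdin and Rosi\'nski \cite{NR}. This last step needs moment-determinate limits, so (c) was proved for LRD ranks $1$ and $2$ and conjectured for the others. Nourdin, Nualart and Peccati \cite{NNP} confirmed the conjecture by Malliavin calculus and Meyer's inequalities. Shorter routes to the independence step are now available: Tudor \cite{Tu23,Tu26} uses Stein's method or a differential equation for the characteristic function, and Bourguin, Tudor and Zurcher \cite{BTZ} use Gaussian interpolation. These results apply to general multiple integrals, and several are quantitative. To obtain (c) from them one still needs (a) and (b), together with Malliavin integration by parts and estimates of contractions.

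We prove (a), (b) and (c) together, for all ranks, in two steps.
\begin{enumerate}[1.]
\item The SRD Hermite sums and the \emph{linear} sums $\sum_{n\le Nt}X_n$ are jointly Gaussian in the limit. They are uncorrelated, so their limits are independent.
\item Up to a small error in $L^2$, an LRD sum is a polynomial in finitely many linear sums, and the Hermite process is the corresponding polynomial in their limits.
\end{enumerate}
The second step gives the non-central limit and its independence from the SRD limit at the same time. Moments are used only to identify a Gaussian law, so the moment problem for Hermite distributions does not arise. The spectral measure of $\{X_n\}$ plays no role.

Both steps have precedents. The first is the diagram method of Breuer and Major \cite{BM}, with the successive summation by H\"older's inequality that goes with it; for its cumulant form see \cite{GS,BS}. We write the estimate in terms of power means of $|\gamma|$, which lets it cover the linear sums at no extra cost. The closest precedent for the overall plan is another paper of Bai and Taqqu \cite{BT2}, on polynomial forms in i.i.d.\ variables. There the LRD sums are approximated by polynomials in block sums of the innovations, following \cite[Section 14.3]{GKS}. That argument relies on a moving average with regularly varying coefficients, which (\ref{e:cov}) does not provide. We use block sums of $\{X_n\}$ itself, and transfer the approximation from the limit to finite $N$ through covariances. That a Hermite process is an $L^2$ limit of polynomials in fractional Brownian motion is known; see \cite{NNT}. The truncation of the Hermite expansion at the end is the usual one from \cite{Taq75,BM}.

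Section \ref{s:tools} lists all the facts that we quote. The theorems are stated in Section \ref{s:results} and proved in Section \ref{s:proofs}. Appendix \ref{s:border} adds the border case $k_j\alpha=1$.

\section{Review of the classical tools}\label{s:tools}

Let $H_m$ be the monic Hermite polynomials. Each $G_j$ has an expansion
\[
G_j(X_n)-\E G_j(X_n)=\sum_{m\ge k_j}g_{m,j}H_m(X_n),\qquad g_{k_j,j}\ne0,\qquad \sum_m m!\,g_{m,j}^2<\infty,
\]
which defines its \emph{Hermite rank} $k_j\ge1$. If $\xi$ is a centered Gaussian variable of variance $\sigma^2$, its \emph{Wick power} $\wick{\xi^m}=\sigma^mH_m(\xi/\sigma)$ is a polynomial in $\xi$ and $\sigma^2$. In particular $\wick{X_n^m}=H_m(X_n)$. For a centered Gaussian pair $(\xi,\eta)$,
\begin{equation}\label{e:wick}
\E\big[\wick{\xi^m}\wick{\eta^{m'}}\big]=\mathbf 1_{\{m=m'\}}\,m!\,(\E\xi\eta)^m.
\end{equation}
The \emph{diagram formula} (\cite{GS}; \cite[Chapter 7]{PTa}) gives the joint cumulants:
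\begin{equation}\label{e:diagram}
\mathrm{cum}\big(H_{m_1}(X_{n_1}),\ldots,H_{m_p}(X_{n_p})\big)=\sum_{\mathcal G}C_{\mathcal G}\prod_{\{i,j\}\in\mathcal G}\gamma(n_i-n_j).
\end{equation}
Here $\mathcal G$ runs over the finitely many connected loopless multigraphs on $\{1,\ldots,p\}$ in which vertex $i$ has degree $m_i$. The product is over the edges, counted with multiplicity, and $C_{\mathcal G}$ depends only on $\mathcal G$.

If $R$ is regularly varying of index $\beta$, then $R(n)=n^{\beta+o(1)}$, and $R(n_N)/R(N)\to u^\beta$ whenever $n_N/N\to u>0$. \emph{Karamata's theorem} states that
\begin{equation}\label{e:karamata}
\sum_{h=1}^nR(h)\sim\frac{nR(n)}{1+\beta}\qquad\text{if }\beta>-1.
\end{equation}
See \cite[Section 1.5]{BGT}. We always take $N$ so large that $\gamma(N)>0$.

It remains to describe the limit processes. Let $W$ be a complex Hermitian Gaussian random measure on $\R$ with Lebesgue control measure, and let $I_k$ be its $k$-tuple Wiener--It\^o integral (\cite{Major}). For symmetric square-integrable kernels satisfying $f(-\mathbf x)=\overline{f(\mathbf x)}$, one has
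\begin{equation}\label{e:ito}
\E I_k(f)I_{k'}(g)=\mathbf 1_{\{k=k'\}}\,k!\int_{\R^k}f\bar g,\qquad I_k(h^{\otimes k})=\wick{I_1(h)^k}.
\end{equation}
Put $\kappa=2\Gamma(1-2d)\sin(\pi d)$ and $\varphi_s(x)=\kappa^{-1/2}e^{isx}|x|^{-d}$. The constant $\kappa$ comes from the classical integral
\begin{equation}\label{e:sine}
\int_\R\frac{\sin(zx)}{x}\,|x|^{-2d}\,dx=\kappa\int_0^z|y|^{-\alpha}dy,\qquad z\in\R.
\end{equation}
For $k\alpha<1$ the kernel
\[
f_{k,t}(\mathbf x)=\int_0^t\varphi_s^{\otimes k}(\mathbf x)\,ds
=\kappa^{-k/2}\,\frac{e^{it(x_1+\cdots+x_k)}-1}{i(x_1+\cdots+x_k)}\,|x_1|^{-d}\cdots|x_k|^{-d}
\]
is square-integrable, and the standard \emph{Hermite process} of order $k$ is
\begin{equation}\label{e:hermite}
Z_d^{(k)}(t)=c_k^{-1}I_k(f_{k,t}),\qquad c_k=\Big(\frac{2\cdot k!}{(1-k\alpha)(2-k\alpha)}\Big)^{1/2}.
\end{equation}
With this constant, $\E\big(Z_d^{(k)}(t)-Z_d^{(k)}(s)\big)^2=|t-s|^{2-k\alpha}$ (see \cite{PiT}). This is the representation used in \cite{BT}, whose constant $b_{k,d}$ equals $c_k^{-1}\kappa^{-k/2}$.

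\section{Joint convergence results}\label{s:results}

For SRD components $i$ and $j$, set
\[
\sigma_{ij}=\sum_{m\ge k_i\vee k_j}g_{m,i}\,g_{m,j}\,m!\sum_{n\in\mathbb Z}\gamma(n)^m,\qquad \sigma_j=\sigma_{jj}^{1/2}.
\]
The normalization in (\ref{e:V}) is
\[
A_j(N)=\begin{cases}\sigma_jN^{1/2}&\text{if }k_j\alpha>1,\\[2pt]
g_{k_j,j}\,c_{k_j}\,N^{1+(d-1/2)k_j}L(N)^{k_j/2}&\text{if }k_j\alpha<1.\end{cases}
\]
As in \cite{BT}, the first line presupposes $\sigma_j>0$. The second carries the sign of $g_{k_j,j}$. The proof will show that $\mathrm{Var}\,V_{N,j}(1)\to1$ in both cases.

\begin{Thm}\label{t:SRD}\textbf{(Pure SRD Case.)}
If $k_j\alpha>1$ for every $j$, then $\mathbf V_N(t)\ConvFDD\mathbf B(t)$, where $\mathbf B=(B_1,\ldots,B_J)$ is the centered Gaussian process with
\begin{equation}\label{e:BMcov}
\E B_i(s)B_j(t)=(s\wedge t)\,\frac{\sigma_{ij}}{\sigma_i\sigma_j}.
\end{equation}
\end{Thm}

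\begin{Thm}\label{t:LRD}\textbf{(Pure LRD Case.)}
If $k_j\alpha<1$ for every $j$, then
\[
\mathbf V_N(t)\ConvFDD\mathbf Z(t)=\big(Z_d^{(k_1)}(t),\ldots,Z_d^{(k_J)}(t)\big),
\]
where all components are given by (\ref{e:hermite}) with the same random measure $W$.
\end{Thm}

\begin{Thm}\label{t:mixed}\textbf{(SRD and LRD Mixed Case.)}
Suppose that $k_j\alpha\ne1$ for every $j$. Write $\mathbf V_N=(\mathbf S_N,\mathbf L_N)$, where $\mathbf S_N$ collects the SRD components and $\mathbf L_N$ the LRD components. Then
\[
\big(\mathbf S_N(t),\mathbf L_N(t)\big)\ConvFDD\big(\mathbf B(t),\mathbf Z(t)\big),
\]
where $\mathbf B$ is as in Theorem \ref{t:SRD}, $\mathbf Z$ is as in Theorem \ref{t:LRD}, and the processes $\mathbf B$ and $\mathbf Z$ are independent.
\end{Thm}

These are Theorems 3.1, 3.3 and 3.6 of \cite{BT}, the last in the unrestricted form of their Conjecture 3.7. We allow $\mathbf S_N$ or $\mathbf L_N$ to be empty, so only Theorem \ref{t:mixed} needs a proof.

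\begin{Eg}
Let $\gamma(n)\sim n^{2d-1}$ with $1/3<d<3/8$. Then rank $3$ is LRD and rank $4$ is SRD, and
\[
\Big(\frac1{N^{3d-1/2}}\sum_{n=1}^{[Nt]}H_3(X_n),\ \frac1{N^{1/2}}\sum_{n=1}^{[Nt]}H_4(X_n)\Big)\ConvFDD\big(c_3Z_d^{(3)}(t),\ \sigma B(t)\big).
\]
Here $\sigma^2=24\sum_n\gamma(n)^4$, and $B$ is a standard Brownian motion independent of $Z_d^{(3)}$.
\end{Eg}

\begin{Rem}
Tightness of a vector can be checked one component at a time. The theorems therefore give weak convergence in $D[0,1]^J$ whenever each component is tight. Sufficient conditions are recalled in \cite[Section 3]{BT}, and we add nothing to them.
\end{Rem}

\section{Proofs of the joint convergence results}\label{s:proofs}

For $m\ge1$ with $m\alpha\ne1$, let
\[
U_{m,N}(t)=\frac1{a_m}\sum_{n=1}^{[Nt]}H_m(X_n),\qquad
a_m=\begin{cases}N\gamma(N)^{m/2}&\text{if }m\alpha<1,\\ N^{1/2}&\text{if }m\alpha>1.\end{cases}
\]
We define the intended limits $U_m$ on one probability space. For $m\alpha<1$, let $U_m(t)=I_m(f_{m,t})=c_mZ_d^{(m)}(t)$. For $m\alpha>1$, let the $U_m$ be Brownian motions, independent of each other and of $W$, with $\E U_m(1)^2=m!\sum_n\gamma(n)^m$. This number is nonnegative, being a limit of variances by (\ref{e:var}) below.

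Let $T$ be an integer exceeding all the times under consideration, and put $v_q=\sum_{|n|\le TN}|\gamma(n)|^q$. By regular variation and (\ref{e:karamata}),
\begin{equation}\label{e:v}
v_q=N^{(1-q\alpha)_++o(1)}\quad\text{for all }q\ge1,\qquad\quad a_m^2\asymp Nv_m\quad\text{for }m\alpha\ne1,
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\begin{Lem}\label{l:cov}
For all such $m,m'$ and all $s,t\ge0$, we have $\E U_{m,N}(s)U_{m',N}(t)\to\E U_m(s)U_{m'}(t)$.
\end{Lem}

\begin{proof}
Both sides vanish if $m\ne m'$. If $m=m'$, by polarization it suffices to consider the variance of an increment. For $0\le s<t$ and $n=[Nt]-[Ns]$, formula (\ref{e:wick}) gives
\begin{equation}\label{e:var}
\|U_{m,N}(t)-U_{m,N}(s)\|^2=\frac{m!}{a_m^2}\sum_{|h|<n}(n-|h|)\gamma(h)^m.
\end{equation}
If $m\alpha>1$, this tends to $(t-s)\,m!\sum_h\gamma(h)^m$ by dominated convergence. If $m\alpha<1$, then by (\ref{e:karamata}) the sum is asymptotic to $2n^2\gamma(n)^m\big(\frac1{1-m\alpha}-\frac1{2-m\alpha}\big)$, so (\ref{e:var}) tends to $c_m^2(t-s)^{2-m\alpha}$.
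\end{proof}

\subsection{The Gaussian part}

\begin{Pro}\label{p:gauss}
The processes $U_{m,N}$ with $m=1$ or $m\alpha>1$ converge jointly in f.d.d.\ to the corresponding $U_m$.
\end{Pro}

\begin{proof}
These $U_m$ are jointly Gaussian, all means are zero, and the covariances converge. By the method of moments, it suffices to show that joint cumulants of order $p\ge3$ tend to $0$. By multilinearity and (\ref{e:diagram}), this follows if
\[
Q_N:=\frac1{a_{m_1}\cdots a_{m_p}}\sum_{n_1,\ldots,n_p=1}^{TN}\ \prod_{\{i,j\}\in\mathcal G}|\gamma(n_i-n_j)|\longrightarrow0
\]
for every connected loopless multigraph $\mathcal G$ on $p\ge3$ vertices whose degrees satisfy $m_i=1$ or $m_i\alpha>1$.

Let $K=2TN+1$, and consider the power means $r_q=(v_q/K)^{1/q}$ of $|\gamma|$. They are nondecreasing in $q$, and $r_q=N^{-\min(\alpha,1/q)+o(1)}$ by (\ref{e:v}). Hence
\begin{equation}\label{e:gap}
r_q/r_m\to0\qquad\text{if }1\le q<m\text{ and }m\alpha>1.
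\end{equation}

Number the vertices so that $m_1\le\cdots\le m_p$, and let $q_i$ be the number of edges joining $i$ to later vertices. Sum over $n_1$, then over $n_2$, and so on. At the $i$-th step exactly $q_i$ of the remaining factors contain $n_i$. By H\"older's inequality, the sum of their product over $n_i$ is at most $Kr_{q_i}^{q_i}$, whatever the later variables are (read $r_0^0=1$). Also $a_m\asymp Kr_m^{m/2}$ by (\ref{e:v}). Distributing the resulting factors over the edges and using $q_i\le m_i$, we get
\begin{equation}\label{e:edges}
Q_N\le C\prod_{i=1}^p\frac{r_{q_i}^{q_i}}{r_{m_i}^{m_i/2}}
=C\prod_{\substack{\{i,j\}\in\mathcal G\\ i<j}}\frac{r_{q_i}}{(r_{m_i}r_{m_j})^{1/2}}
\le C\prod_{\substack{\{i,j\}\in\mathcal G\\ i<j}}\Big(\frac{r_{q_i}}{r_{m_j}}\Big)^{1/2}.
\end{equation}
On every edge $1\le q_i\le m_i\le m_j$, so every factor of the last product is at most $1$. If $q_i<m_j$, then $m_j\ge2$, so $m_j\alpha>1$ and the factor tends to $0$ by (\ref{e:gap}). We need one such edge.

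If the degrees are not all equal, connectedness gives an edge with $m_i<m_j$. If they are all equal, any numbering of the vertices is allowed. Since $\mathcal G$ is connected and $p\ge3$, some vertex has two distinct neighbors. Give it the number $2$, and give them the numbers $1$ and $3$. The edge $\{2,3\}$ then has $q_2<m_2=m_3$.
\end{proof}

\subsection{The Hermite part}

For an interval $\Delta=(u,w]$ with $0\le u<w$, write $U_{1,N}(\Delta)=U_{1,N}(w)-U_{1,N}(u)$. Similarly, write
\[
U_1(\Delta)=U_1(w)-U_1(u)=I_1(h_\Delta),\qquad h_\Delta=\int_\Delta\varphi_s\,ds.
\]

\begin{Pro}\label{p:poly}
Let $k\alpha<1$, $t>0$ and $\epsilon>0$. There are finitely many intervals $\Delta_l$ and real numbers $\lambda_l$, not depending on $N$, such that
\[
P_N=\sum_l\lambda_l\wick{U_{1,N}(\Delta_l)^k}\qquad\text{and}\qquad P=\sum_l\lambda_l\wick{U_1(\Delta_l)^k}
\]
satisfy $\ \lim_N\|U_{k,N}(t)-P_N\|=\|U_k(t)-P\|<\epsilon$.
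\end{Pro}

\begin{proof}
We first choose $P$. Let $\psi(y)=(e^{iy}-1)/(iy)$, so that $|\psi|\le1$ and $\psi(y)\to1$ as $y\to0$. Since $h_{(s,s+\delta]}(x)=\delta\,\psi(\delta x)\varphi_s(x)$, we have
\[
\delta^{-k}\int_0^th_{(s,s+\delta]}^{\otimes k}(\mathbf x)\,ds=f_{k,t}(\mathbf x)\,\psi(\delta x_1)\cdots\psi(\delta x_k).
\]
By dominated convergence, the right side tends to $f_{k,t}$ in $L^2(\R^k)$ as $\delta\to0$. For fixed $\delta$, the Riemann sums of the integral converge pointwise and are dominated by $t\,|h_{(0,\delta]}|^{\otimes k}$, so they too converge in $L^2(\R^k)$. Thus $f_{k,t}$ lies in the closed real span of the kernels $h_\Delta^{\otimes k}$. By (\ref{e:ito}) we can choose $P$ with $\|U_k(t)-P\|<\epsilon$.

Now expand $\|U_{k,N}(t)-P_N\|^2$. Lemma \ref{l:cov} and (\ref{e:wick}) give $\|U_{k,N}(t)\|\to\|U_k(t)\|$ and $\|P_N\|\to\|P\|$. Only the cross terms are left, so it suffices to show that for $\Delta=(u,w]$,
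\begin{equation}\label{e:cross}
\E\big[U_{k,N}(t)\wick{U_{1,N}(\Delta)^k}\big]\longrightarrow k!\int_0^t\rho(s)^k\,ds=\E\big[U_k(t)\wick{U_1(\Delta)^k}\big],
\qquad \rho(s):=\int_{s-w}^{s-u}|y|^{-\alpha}dy.
\end{equation}
By (\ref{e:wick}), the left side of (\ref{e:cross}) equals
\[
k!\int_0^{[Nt]/N}\rho_N(s)^k\,ds,\qquad \rho_N(s):=\frac1{N\gamma(N)}\sum_{n=[Nu]+1}^{[Nw]}\gamma(\lceil Ns\rceil-n).
\]
Here $|\rho_N|\le v_1/(N\gamma(N))$, which is bounded, and $\rho_N(s)\to\rho(s)$ for $s\ne u,w$ by (\ref{e:karamata}). Bounded convergence gives the limit in (\ref{e:cross}).

For the equality in (\ref{e:cross}), note that $|\varphi_s(x)\overline{h_\Delta(x)}|\le C|x|^{-2d}\min(1,|x|^{-1})$, which is integrable. By (\ref{e:ito}) and Fubini's theorem,
\[
\E\big[U_k(t)\wick{U_1(\Delta)^k}\big]=k!\int_0^t\Big(\int_\R\varphi_s(x)\overline{h_\Delta(x)}\,dx\Big)^kds.
\]
The inner integrand is $\kappa^{-1}|x|^{-2d}\int_{s-w}^{s-u}e^{iyx}dy$. Its imaginary part is odd in $x$, and its real part integrates to $\rho(s)$ by (\ref{e:sine}).
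\end{proof}

\subsection{Proof of Theorem \ref{t:mixed}}\label{s:end}

\begin{proof}
Define
\[
V_j=\frac1{\sigma_j}\sum_{m\ge k_j}g_{m,j}U_m\quad\text{if }k_j\alpha>1,\qquad\quad V_j=\frac{U_{k_j}}{c_{k_j}}=Z_d^{(k_j)}\quad\text{if }k_j\alpha<1.
\]
The series converges in $L^2$ at each time, because $\|U_m(t)\|^2\le t\,m!\sum_n|\gamma(n)|^{k_j}$. The $V_j$ of the first kind are jointly Gaussian with covariance (\ref{e:BMcov}), and they are independent of $W$. So $(V_1,\ldots,V_J)$ has the law of $(\mathbf B,\mathbf Z)$ described in the theorem.

By (\ref{e:wick}) and $|\gamma|\le1$, for $M\ge k_j$ and $t\le T$,
\begin{equation}\label{e:tail}
\Big\|\sum_{n=1}^{[Nt]}\sum_{m>M}g_{m,j}H_m(X_n)\Big\|^2\le TN\,v_{M+1}\sum_{m>M}m!\,g_{m,j}^2.
\end{equation}
Fix finitely many times and $\epsilon>0$. For each $j$ and each of these times $t$, we approximate $V_{N,j}(t)$ (for all large $N$) and $V_j(t)$ to within $\epsilon$ in $L^2$, as follows.
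\begin{itemize}
\item If $k_j\alpha>1$, then $v_{M+1}\le\sum_n|\gamma(n)|^{k_j}<\infty$. By (\ref{e:tail}), for $M$ large enough we can use
$\sigma_j^{-1}\sum_{m=k_j}^Mg_{m,j}U_{m,N}(t)$ and $\sigma_j^{-1}\sum_{m=k_j}^Mg_{m,j}U_m(t)$.
\item If $k_j\alpha<1$, then $Nv_{k_j+1}=o(a_{k_j}^2)$ by (\ref{e:v}). Taking $M=k_j$ in (\ref{e:tail}) gives $\|V_{N,j}(t)-U_{k_j,N}(t)/c_{k_j}\|\to0$. We can use $P_N/c_{k_j}$ and $P/c_{k_j}$, with $P_N$ and $P$ given by Proposition \ref{p:poly} for the tolerance $c_{k_j}\epsilon$.
\end{itemize}
These truncations and Lemma \ref{l:cov} also show that $\mathrm{Var}\,V_{N,j}(1)\to1$.

Collect the approximations into vectors $\mathbf P_N$ and $\mathbf P$, indexed by the pairs $(j,t)$. The entries of $\mathbf P_N$ are polynomials in finitely many of the variables in Proposition \ref{p:gauss}. Their coefficients depend on $N$ only through the variances in the Wick powers, which converge. Hence $\mathbf P_N\ConvD\mathbf P$ by the continuous mapping theorem. Since $|e^{ix}-e^{iy}|\le|x-y|$, it follows that for all real $\theta_{j,t}$,
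\[
\limsup_{N\to\infty}\Big|\E\exp\Big(i\sum_{j,t}\theta_{j,t}V_{N,j}(t)\Big)-\E\exp\Big(i\sum_{j,t}\theta_{j,t}V_j(t)\Big)\Big|\le2\epsilon\sum_{j,t}|\theta_{j,t}|.
\]
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{The border case}\label{s:border}

Remark 3.9 of \cite{BT} notes that components of rank $k$ with $k\alpha=1$ may be counted as SRD. The proof above covers them with small changes. Let $\ell(N)=\sum_{|n|\le N}|\gamma(n)|^k$. By the boundary form of Karamata's theorem (\cite[Proposition 1.5.9a]{BGT}), $\ell$ is slowly varying and $N\gamma(N)^k=o(\ell(N))$. We have $r_k^k\asymp\ell(N)/N$, and $r_q\asymp\gamma(N)$ for $q<k$. Therefore (\ref{e:gap}) also holds for $m=k$.

If $\ell$ is bounded, treat $k$ exactly like the orders with $m\alpha>1$. Nothing else changes.

If $\ell(N)\to\infty$, take $a_k=(N\ell(N))^{1/2}$, so that $a_k^2\asymp Nv_k$. Let $U_k$ be one more independent Brownian motion, with $\E U_k(1)^2=k!$. For $m=k$, the sum in (\ref{e:var}) equals $\sum_{i=0}^{n-1}\sum_{|h|\le i}\gamma(h)^k\sim n\ell(n)$. So Lemma \ref{l:cov} and Proposition \ref{p:gauss} hold with $m=k$ included. In Section \ref{s:end}, truncate a component of rank $k$ at $M=k$. The remainder is negligible by (\ref{e:tail}), because $v_{k+1}$ is bounded. With $A_j(N)=g_{k,j}(k!\,N\ell(N))^{1/2}$, all components of rank $k$ converge, jointly with the others, to the same standard Brownian motion $U_k/\sqrt{k!}$. It is independent of the limits of the remaining components.

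\end{document}
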